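\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Weighted low-lying zeros: a short proof]{A Short Proof of the Weighted Density
Theorem for L-functions of Siegel Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F46, 11F66, 11F30}

\begin{document}

\begin{abstract}
S. Zhao proved that the weighted low-lying zeros of spinor $L$-functions of degree 2
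Siegel cusp forms have symplectic symmetry, for test functions with Fourier support in
$(-1,1)$. We give a short proof of this theorem. It uses no Kloosterman sums, no Bessel
functions, no Ramanujan bound for Siegel forms and no formula for the weights of
Saito--Kurokawa lifts. The method also recovers Zhao's two theorems on standard
$L$-functions, and shows that the average over the weight in the second is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Random matrices have served as a model for zeros of $L$-functions since H. L. Montgomery's
work on pair correlation \cite{Mo}. N. Katz and P. Sarnak \cite{KS} predicted that, in a
family of $L$-functions, the zeros nearest the central point behave like the eigenvalues
nearest $1$ in a classical compact group, the symmetry type of the family. Following
H. Iwaniec, W. Luo and Sarnak \cite{ILS}, one tests this with an even Schwartz function
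$\Phi$ whose Fourier transform $\hat\Phi(t)=\int\Phi(x)e(-xt)\,dx$ has compact support.
We call such a $\Phi$ a test function. The symplectic density is
$W(Sp)(x)=1-\frac{\sin 2\pi x}{2\pi x}$, and Plancherel's formula gives
\[
\int_\bR\Phi(x)W(Sp)(x)\,dx=\hat\Phi(0)-\frac{\Phi(0)}2
\qquad\text{if }\operatorname{supp}\hat\Phi\subset(-1,1).
\]

The family considered here consists of Siegel cusp forms, counted with their harmonic
weights. Let $k\ge10$ be even, let $\Gamma=\mathrm{Sp}_4(\bZ)$, and let $H_k$ be an
orthogonal basis of the cusp forms of weight $k$ for $\Gamma$, consisting of Hecke
eigenforms with real Fourier coefficients. Let $H_k^*\subset H_k$ be the set of
Saito--Kurokawa lifts. With $Z=X+iY$ in the Siegel upper half-plane $\mathbb H_2$, and $T$
running over positive definite half-integral matrices, write
\[
F(Z)=\sum_T a_F(T)(\det T)^{\frac k2-\frac34}e(\Tr TZ),\qquad
\|F\|^2=\int_{\Gamma\backslash\mathbb H_2}|F(Z)|^2(\det Y)^{k-3}\,dX\,dY.
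\]
The harmonic weight of $F$ is
\[
\omega_F=\kappa_k\frac{a_F(I)^2}{\|F\|^2},\qquad
\kappa_k=\frac{\sqrt\pi}{4}(4\pi)^{3-2k}\,\Gamma(k-\tfrac32)\Gamma(k-2).
\]
For $*\in\{\spin,\std\}$ let $\Lambda(s,F;*)$ be the completed spinor or standard
$L$-function (see Section \ref{s2}). For $R>1$ put
\[
D_R(F;\Phi;*)=\sum_{\rho=\frac12+i\gamma}\Phi\Big(\frac{\gamma}{2\pi}\log R\Big),
\]
where $\rho$ runs over the zeros of $\Lambda(s,F;*)$ with multiplicity. Since $\Phi$ is
entire, this makes sense without the Generalized Riemann Hypothesis (GRH), which we assume
only in Corollary \ref{cor}. Our aim is a short proof of the following theorem.

\begin{theorem}[{Zhao \cite[Theorem 1.1]{Zh}}]\label{spin}
Let $\Phi$ be a test function with $\operatorname{supp}\hat\Phi\subset(-1,1)$. Then
\[
\sum_{F\in H_k}\omega_F\,D_{k^2}(F;\Phi;\spin)
=\hat\Phi(0)-\frac{\Phi(0)}2+O_\Phi\Big(\frac1{\log k}\Big).
\]
The same formula holds if the Saito--Kurokawa lifts are omitted from the sum.
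\end{theorem}

\begin{remark}
E. Kowalski, A. Saha and J. Tsimerman \cite{KST2} had obtained the range
$(-\frac4{15},\frac4{15})$; see \cite{Di} for the level aspect. Zhao's proof combines
Andrianov's formula \eqref{andrianov} with three further inputs: Kitaoka's formula
\cite{Ki} for the Fourier coefficients of Poincar\'e series, Weissauer's proof of the
Ramanujan conjecture for non-lifts, and an expression for the weight of a lift in terms of
$L$-values, together with bounds for those values. We keep Andrianov's formula and remove
the other three inputs.
\begin{enumerate}
\item The coefficients $a_F(mI)$ and $a_F(nI)$ are almost orthogonal when
$mn\le k^{2-\epsilon}$. To see this it is enough to bound the Poincar\'e series by absolute
values at height $Y=(k/n)I$ (Lemma \ref{orth}).
\item Every power sum of the local parameters is quadratic in these coefficients
(Lemma \ref{comb}). Orthogonality therefore handles all prime powers at once, for lifts and
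non-lifts alike.
\item Orthogonality and positivity show that the lifts have total weight
$O(k^{-2+\epsilon})$, which disposes of their poles (Lemma \ref{lifts}).
\end{enumerate}
\end{remark}

\begin{remark}
Each step has a precedent. Step (1) is a quantitative form of the argument of Kowalski, Saha
and Tsimerman \cite{KST1}, who fix the indices and the height and apply dominated
convergence. S. Das \cite{Da} also estimates coefficients of Siegel Poincar\'e series
without using their explicit expansion. What matters here is that our choice of height
reaches the whole range needed for Theorem \ref{spin}. Step (2) extends to all powers Zhao's
observation \cite[Lemma 2.1]{Zh} on the first two. Step (3) is the familiar way of showing
that exceptions to the Ramanujan bound are rare; compare \cite{Sa}.
\end{remark}

As in \cite{Zh}, the theorem has a consequence for central values.

\begin{corollary}[{Zhao \cite[Corollary 1.1]{Zh}}]\label{cor}
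Assume GRH for the spinor $L$-functions of the non-lifts. Then
\[
\liminf_{k\to\infty}
\sum_{\substack{F\in H_k\setminus H_k^*\\ L(1/2,F;\spin)\ne0}}\omega_F\ge\frac34 .
\]
\end{corollary}

For standard $L$-functions we obtain the following.

\begin{theorem}\label{std}
Let $\Phi$ be a test function with
$\operatorname{supp}\hat\Phi\subset(-\frac5{18},\frac5{18})$, and let $B\ge1$ be fixed.
Uniformly for $B^{-1}\le R/k^4\le B$,
\[
\sum_{F\in H_k}\omega_F\,D_R(F;\Phi;\std)
=\hat\Phi(0)-\frac{\Phi(0)}2+O_{\Phi,B}\Big(\frac1{\log k}\Big)
\qquad(k\to\infty).
\]
\end{theorem}

\begin{remark}
The case $R=k^4$ with support in $(-\frac14,\frac14)$ is \cite[Theorem 1.2]{Zh}. Taking
$R=K^4$ and averaging over $k\asymp K$ gives \cite[Theorem 1.3]{Zh}. We use Kitaoka's
formula only to pass from $\frac14$ to $\frac5{18}$, where it is estimated trivially and no
average over $k$ is needed. For the first moment of this family, see V. Blomer and Das
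\cite{BD}.
\end{remark}

Section \ref{s2} recalls the two $L$-functions and expresses their power sums through
Fourier coefficients. Section \ref{s3} proves the orthogonality relation, Section \ref{s4}
the two theorems, and Section \ref{s5} the corollary. The proof of Theorem \ref{spin}
consists of Lemmas \ref{comb}, \ref{orth}, \ref{lifts} and \S\ref{s41}. A reader interested
only in that theorem may skip the other lemmas.

\section{Spinor and Standard L-functions}\label{s2}

We write $\chi$ for the non-trivial character modulo $4$, and put
$\Gamma_\bR(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\bC(s)=2(2\pi)^{-s}\Gamma(s)$.

\subsection{The Spinor L-function}
Let $F\in H_k$. For $\re s$ large, $L(s,F;\spin)$ is an absolutely convergent Euler product
of degree $4$, whose local parameters at $p$ have the form $\alpha_p^{\pm1},\beta_p^{\pm1}$.
We use the following classical facts.

First, Andrianov's formula \cite[Theorem 2.4.1]{An} states that
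\begin{equation}\label{andrianov}
a_F(I)L(s,F;\spin)=\zeta(s+\tfrac12)L(s+\tfrac12,\chi)\sum_{n\ge1}a_F(nI)n^{-s}.
\end{equation}
Second, the function
\[
\Lambda(s,F;\spin)=\Gamma_\bC(s+\tfrac12)\Gamma_\bC(s+k-\tfrac32)L(s,F;\spin)
\]
is meromorphic of finite order and invariant under $s\mapsto1-s$ \cite[Theorem 3.1.1]{An}.
It is entire unless $F\in H_k^*$, and then its only poles are simple ones at $\frac32$ and
$-\frac12$ \cite{Ev,Od}. Third, for $F\in H_k^*$ there is a Hecke eigenform $f$ of weight
$2k-2$ for $\mathrm{SL}_2(\bZ)$ with
\begin{equation}\label{sk}
L(s,F;\spin)=\zeta(s+\tfrac12)\zeta(s-\tfrac12)L(s,f);
\end{equation}
see \cite[\S6]{EZ}. Its eigenvalues satisfy $|\lambda_f(p)|\le2$ \cite{De}.

If $a_F(I)=0$, then $\omega_F=0$, and $a_F(nI)=0$ for all $n$ by \eqref{andrianov}. Such
forms contribute to none of our sums, and we discard them. For the others put
$u_F(n)=a_F(nI)/a_F(I)$.

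\subsection{The Standard L-function}
The Euler product $L(s,F;\std)$ has the five local parameters
$1,\alpha_p^{\pm1}\beta_p^{\pm1}$. The function
\[
\Lambda(s,F;\std)=\Gamma_\bR(s)\Gamma_\bC(s+k-1)\Gamma_\bC(s+k-2)L(s,F;\std)
\]
is entire of finite order and invariant under $s\mapsto1-s$ \cite{Bo,Mi}. This includes the
lifts: in $\zeta(s)L(s+\frac12,f)L(s-\frac12,f)$ the pole at $s=1$ is cancelled, because
$L(\frac12,f)=0$ when $k$ is even.

\subsection{Combinatorial Relations}
Fix $p$. Put $u_j=u_F(p^j)$, $A_\nu=\alpha_p^\nu+\alpha_p^{-\nu}$ and
$B_\nu=\beta_p^\nu+\beta_p^{-\nu}$. The $\nu$-th power sums of the spinor and standard
parameters are
\[
c_\nu(p)=A_\nu+B_\nu,\qquad \tau_\nu(p)=1+A_\nu B_\nu .
\]
By a \emph{quadratic expression of level $r$} we mean a sum $\sum_{i+j\le r}w_{ij}u_iu_j$
in which the $w_{ij}$ do not depend on $F$ or $k$, and $\sum|w_{ij}|$ is bounded by an
absolute constant. Linear terms are allowed, since $u_0=1$. The \emph{diagonal} of the
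expression is $\sum_iw_{ii}$, which is $O(1)$.

\begin{lemma}\label{comb}
For every $\nu\ge1$, the power sum $c_\nu(p)$ is a quadratic expression of level $\nu$. Its
diagonal is $(1+\chi(p))p^{-1/2}$ for $\nu=1$, and $-1+O(1/p)$ for $\nu=2$.
\end{lemma}

\begin{proof}
Put $a=A_1$, $b=B_1$, $U(z)=\sum_{j\ge0}u_jz^j$ and
\[
q(z)=\frac{1-z^2}{(1-z/\sqrt p)(1-\chi(p)z/\sqrt p)}=\sum_{j\ge0}q_jz^j .
\]
Then $\sum|q_j|<24$, $q_0=1$, $q_1=(1+\chi(p))p^{-1/2}$ and $q_2=-1+O(1/p)$. The $p$-part of
\eqref{andrianov}, multiplied by $1-z^2$, reads
\begin{equation}\label{local}
\frac{1-z^2}{(1-az+z^2)(1-bz+z^2)}=q(z)U(z).
\end{equation}
In particular,
\begin{equation}\label{c1}
c_1(p)=a+b=u_1+q_1 .
\end{equation}
Now add the two expansions
\begin{equation}\label{poisson}
1+\sum_{\nu\ge1}A_\nu z^\nu=\frac{1-z^2}{1-az+z^2},\qquad
1+\sum_{\nu\ge1}B_\nu z^\nu=\frac{1-z^2}{1-bz+z^2}.
\end{equation}
By \eqref{local} and \eqref{c1}, the result is
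\[
2+\sum_{\nu\ge1}c_\nu(p)z^\nu=q(z)\big(2-(u_1+q_1)z+2z^2\big)U(z).
\]
The coefficient of $z^\nu$ on the right is a quadratic expression of level $\nu$. Passing to
diagonals replaces $U(z)$ by $1$ and $u_1U(z)$ by $z$. So the diagonals are the coefficients
of
\[
q(z)(2-q_1z+z^2)=2+q_1z+(2q_2-q_1^2+1)z^2+\cdots.\qedhere
\]
\end{proof}

\begin{lemma}\label{comb2}
For every $\nu\ge1$, the power sum $\tau_\nu(p)$ is a quadratic expression of level $2\nu$.
Its diagonal is $O(1/p)$ for $\nu=1$, and $1+O(p^{-1/2})$ for $\nu=2$.
\end{lemma}

\begin{proof}
Let $d_\nu=(A_\nu-B_\nu)/(a-b)$, regarded as a polynomial in $a$ and $b$. Thus $d_0=0$ and
$d_{-1}=d_1=1$. Subtracting the expansions \eqref{poisson} and using \eqref{local}, we get
$d_\nu=\sum_{j<\nu}q_{\nu-1-j}u_j$ for $\nu\ge1$. Since $A_{\nu+1}+A_{\nu-1}=aA_\nu$, and
similarly for $B_\nu$, the identity
\[
(a-b)^2A_\nu B_\nu=(aA_\nu-bB_\nu)^2-(A_\nu-B_\nu)(a^2A_\nu-b^2B_\nu)
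\]
gives
\[
\tau_\nu(p)=1+(d_{\nu+1}+d_{\nu-1})^2-d_\nu(d_{\nu+2}+2d_\nu+d_{\nu-2}).
\]
This is a quadratic expression of level $2\nu$. For $\nu=1$ it is $d_2^2-d_3-2$, with
diagonal $q_1^2-q_2-1=O(1/p)$. Up to coefficients of size $O(p^{-1/2})$ we have $d_2=u_1$,
$d_3=u_2-1$ and $d_4=u_3-u_1$. To the same accuracy $\tau_2(p)=1+u_2^2-u_1u_3-u_1^2$, which
has diagonal $1$.
\end{proof}

\section{An Approximate Petersson Formula}\label{s3}

For a function $h$ on $H_k$ write $\bE[h]=\sum_F\omega_Fh(F)$, and put
\[
\Delta_k(m,n)=\bE[u_F(m)u_F(n)]
=\kappa_k\sum_{F\in H_k}\frac{a_F(mI)a_F(nI)}{\|F\|^2}.
\]

\begin{lemma}\label{orth}
Let $0<\epsilon<1$. If $mn\le k^{2-2\epsilon}$, then
$\Delta_k(m,n)=\delta_{m=n}+O_\epsilon(e^{-k})$.
\end{lemma}

\begin{proof}
By symmetry we may assume $m\le n$. Let $\Gamma_\infty\subset\Gamma$ be the group of
translations, and consider the Poincar\'e series
\[
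P_m(Z)=\sum_{g\in\Gamma_\infty\backslash\Gamma}\det(CZ+D)^{-k}e(m\Tr gZ),\qquad
g=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\]
A coset is determined by $(C,D)$. This pair has rank $2$, and $CD^T$ is symmetric. The series
is a cusp form, and unfolding gives $\langle F,P_m\rangle=8\kappa_km^{3/2-k}a_F(mI)$; see
\cite[\S6]{Kl} or \cite[\S3]{Bl}. Expanding $P_m$ in the basis $H_k$, we find that its
coefficient of $e(n\Tr Z)$ is $8(n/m)^{k-3/2}\Delta_k(m,n)$.

The terms with $C=0$ add up to $\sum_{A\in\mathrm{GL}_2(\bZ)}e(m\Tr A^TAZ)$. They contribute
$8\delta_{m=n}$ to this coefficient. For the remaining terms we compute the coefficient by
integrating over $Z=X+iyI$, where $y>0$ is fixed and the entries of $X$ run over $[0,1]$.
Writing $M=CZ+D$ and using $m\ge1$, we get
\begin{equation}\label{abs}
|\Delta_k(m,n)-\delta_{m=n}|\le\Big(\frac mn\Big)^{k-3/2}e^{4\pi ny}
\sup_X\sum_{C\ne0}|\det M|^{-k}e^{-2\pi\Tr\im gZ}.
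\end{equation}
We need two inequalities. The first is
\begin{equation}\label{i1}
|\det M|\ge\min(y,y^2)\qquad(C\ne0).
\end{equation}
If $C$ is invertible, then $M=C(S+iyI)$ with $S=X+C^{-1}D$ real and symmetric, so
$|\det M|\ge y^2$. If $C$ has rank $1$, multiply $(C,D)$ on the left by an element of
$\mathrm{GL}_2(\bZ)$ so that the second row of $C$ vanishes. The first row $c$ of $C$ and the
second row $d$ of $D$ are then non-zero, and they are orthogonal because $CD^T$ is symmetric.
Hence $\im\det M=y(c_1d_2-c_2d_1)$ is a non-zero integer multiple of $y$.

The second inequality is
\begin{equation}\label{i2}
\sum_{C\ne0}|\det M|^{-10}e^{-2\pi\Tr\im gZ}\ll y^{-5}(1+3/y)^{10}.
\end{equation}
Let $\|\cdot\|$ be the Frobenius norm. Then
$\Tr\im gZ=y\|M^{-1}\|^2=y\|M\|^2|\det M|^{-2}$. Since $e^{-2\pi t}\le t^{-5}$ for $t>0$,
each term in \eqref{i2} is at most $y^{-5}\|M\|^{-10}$. From $C=y^{-1}\im M$ and
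$D=\re M-CX$ we get $\|C\|+\|D\|\le(1+3/y)\|M\|$. The sum of $(\|C\|+\|D\|)^{-10}$ over
$\bZ^8\setminus\{0\}$ converges, and \eqref{i2} follows.

Now choose $y=k/n$. Then $y\ge1/k$, and
\[
\frac{m/n}{\min(y,y^2)}=\max\Big(\frac mk,\frac{mn}{k^2}\Big)\le k^{-\epsilon}.
\]
In \eqref{abs}, apply \eqref{i1} to $k-10$ of the factors $|\det M|^{-1}$, and \eqref{i2} to
what is left. As $m\le n$, the result is
\[
\Delta_k(m,n)-\delta_{m=n}\ll e^{4\pi k}\,k^{-\epsilon(k-10)}\,k^{15}\ll_\epsilon e^{-k}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lifts}
For every $\epsilon>0$ we have $\sum_{F\in H_k^*}\omega_F\ll_\epsilon k^{-2+\epsilon}$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon<1$ and that $k$ is large. Let $N=k^{1-\epsilon/3}$, and let
$\mathcal P$ be the set of primes in $(N/2,N]$. For $F\in H_k^*$ and $p\in\mathcal P$,
equations \eqref{sk} and \eqref{c1} give
\[
u_F(p)=p^{1/2}+p^{-1/2}+\lambda_f(p)-q_1\ge\sqrt p-4\ge\tfrac12\sqrt N .
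\]
By positivity and Lemma \ref{orth},
\[
\frac N4|\mathcal P|^2\sum_{F\in H_k^*}\omega_F
\le\bE\Big[\Big(\sum_{p\in\mathcal P}u_F(p)\Big)^2\Big]
=\sum_{p,p'\in\mathcal P}\Delta_k(p,p')\ll_\epsilon|\mathcal P| .
\]
Since $|\mathcal P|\gg N/\log N$, the total weight of the lifts is
$O_\epsilon(N^{-2}\log N)$.
\end{proof}

The last lemma is needed only for Theorem \ref{std}, and only when the support goes beyond
$(-\frac14,\frac14)$.

\begin{lemma}\label{long}
If $m\mid n$ and $N=\sqrt{mn}\le k^2$, then for every $\epsilon>0$
\[
\Delta_k(m,n)-\delta_{m=n}\ll_\epsilon k^\epsilon\big(Nk^{-11/6}+N^4k^{-5}\big).
\]
\end{lemma}

\begin{proof}
Put $\ell=k-\frac32$. Let $r(t)$ be the number of representations of $t$ as a sum of two
squares, and let $\sigma_1\ge\sigma_2$ be the singular values of $C\in M_2(\bZ)$. We take
Kitaoka's formula \cite{Ki} in the form \cite[Lemma 1]{Bl}, and bound its two exponential
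sums trivially, by $c^2$ and $|\det C|^{3/2}$. This gives
\begin{align*}
\Delta_k(m,n)-\delta_{m=n}\ll{}&
\sum_{c,t\ge1}\frac{c^{1/2}r(t)r(nt/m)}{(nt)^{1/2}}
\Big|J_\ell\Big(\frac{4\pi m}{ct}\Big)\Big|\\
&+\sum_{\det C\ne0}\int_0^{\pi/2}
\Big|J_\ell\Big(\frac{4\pi N\sin\theta}{\sigma_1}\Big)
J_\ell\Big(\frac{4\pi N\sin\theta}{\sigma_2}\Big)\Big|\sin\theta\,d\theta .
\end{align*}
For $x>0$ the power series bound gives $|J_\ell(x)|\le(2x/\ell)^\ell$, and we also have
$J_\ell(x)\ll\min(\ell^{-1/3},|x^2-\ell^2|^{-1/4})$; see \cite[\S4]{Bl}. Hence the terms with
$ct>100m/k$ or $\sigma_1>100N/k$ contribute $O(k^{O(1)}2^{-k})$. The rest of the first sum
is
\[
\ll k^{\epsilon-1/3}n^{-1/2}(m/k)^{3/2}\le Nk^{-11/6+\epsilon}.
\]
The rest of the second sum has $O(N^4k^{-4})$ terms. By the Cauchy--Schwarz inequality it
suffices to show that
\[
\int_0^{\pi/2}J_\ell(x\sin\theta)^2\sin\theta\,d\theta\ll\frac{\log k}{k}\qquad(x>0).
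\]
For $x\le\ell/2$ the integrand is $O(1/\ell)$. For $x>\ell/2$ put $\xi=\cos\theta$ and
$\xi_0=|1-\ell^2/x^2|^{1/2}$. Then $|x^2\sin^2\theta-\ell^2|\ge x^2(\xi-\xi_0)^2$, so the
integral is
\[
\ll\int_0^1\min\Big(1,\frac1{x|\xi-\xi_0|}\Big)d\xi\ll\frac{\log x}x\ll\frac{\log k}k .
\qedhere
\]
\end{proof}

\section{Proof of Main Theorems}\label{s4}

Let $\hat\Phi$ be supported in $[-v,v]$, with $v>0$. Implied constants may depend on $\Phi$.
Mertens' estimates
\[
\sum_{p\le x}\frac{\log p}p=\log x+O(1),\qquad \sum_{p\le x}\frac{\chi(p)\log p}p=O(1)
\]
give by partial summation, for $\nu=1,2$,
\begin{equation}\label{mertens}
\frac2{\log R}\sum_p\frac{\log p}p\,\hat\Phi\Big(\frac{\nu\log p}{\log R}\Big)
=\frac{\Phi(0)}\nu+O\Big(\frac1{\log R}\Big).
\end{equation}
The same sum twisted by $\chi(p)$ is $O(1/\log R)$.

\subsection{Proof of Theorem \ref{spin}}\label{s41}
Here $v<1$ and $R=k^2$. Let $L_\infty(s)$ be the gamma factor of $\Lambda(s,F;\spin)$. The
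explicit formula (see \cite[\S4]{ILS}) comes from integrating
$\Phi\big(\frac{s-1/2}{2\pi i}\log R\big)\frac{\Lambda'}{\Lambda}(s)$ along a vertical line
far to the right, so it requires no Ramanujan bound. It states that
\begin{equation}\label{explicit}
\begin{split}
D_R(F;\Phi;\spin)={}&\frac2{\log R}\int_\bR\Phi(x)
\re\frac{L_\infty'}{L_\infty}\Big(\frac12+\frac{2\pi ix}{\log R}\Big)dx\\
&-\frac2{\log R}\sum_{p}\sum_{\nu\ge1}c_\nu(p)\frac{\log p}{p^{\nu/2}}\,
\hat\Phi\Big(\frac{\nu\log p}{\log R}\Big)
+2\Phi\Big(\frac{i\log R}{2\pi}\Big)\delta_{F\in H_k^*}.
\end{split}
\end{equation}
We apply $\bE$ to each of the three terms.

\emph{The gamma factor.} Stirling's formula gives
$\re\frac{L_\infty'}{L_\infty}(\frac12+it)=\log k+O(\log(2+|t|))$, and
$\bE[1]=\Delta_k(1,1)=1+O(e^{-k})$. So the first term contributes
$\hat\Phi(0)+O(1/\log k)$.

\emph{The poles.} Fourier inversion and integration by parts give
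\begin{equation}\label{pw}
\Phi(z)\ll e^{2\pi v|\im z|}(1+|z|)^{-2}\qquad(z\in\bC).
\end{equation}
The last term of \eqref{explicit} is therefore $O(k^{2v})$. By Lemma \ref{lifts} it
contributes $O(k^{2v-2+\epsilon})$, which is a negative power of $k$ for small $\epsilon$.

\emph{The primes.} Only $p^\nu\le k^{2v}$ occur. By Lemma \ref{comb}, $c_\nu(p)$ is a bounded
combination of products $u_F(p^i)u_F(p^j)$ with $p^{i+j}\le k^{2v}$. By Lemma \ref{orth} with
$\epsilon=1-v$, the average $\bE[c_\nu(p)]$ equals the diagonal up to $O(e^{-k})$. These
errors contribute $O(k^2e^{-k})$ in total. The diagonals are bounded, so the terms with
$\nu\ge3$ contribute $O(1/\log k)$. For $\nu=1$ and $\nu=2$ the diagonals are
$(1+\chi(p))p^{-1/2}$ and $-1+O(1/p)$. By \eqref{mertens} they contribute $-\Phi(0)$ and
$\frac12\Phi(0)$ respectively, up to $O(1/\log k)$.

Adding the three contributions, we obtain
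\[
\bE[D_{k^2}(F;\Phi;\spin)]=\hat\Phi(0)-\Phi(0)+\tfrac12\Phi(0)+O(1/\log k),
\]
which is the first assertion.

For the second, let $F\in H_k^*$. By \eqref{sk}, the zeros of $\Lambda(s,F;\spin)$ come from
the non-trivial zeros of $\zeta(s\pm\frac12)$ and $L(s,f)$. So they satisfy
$|\im\gamma|\le1$, and $O(\log(k+|t|))$ of them have $|\re\gamma-t|\le1$. By \eqref{pw},
$\sum_\rho|\Phi(\frac\gamma{2\pi}\log R)|\ll k^{2v}\log k$. Lemma \ref{lifts} now shows that
the total contribution of the lifts is a negative power of $k$. \qed

\begin{remark}
By \eqref{sk}, the spinor $L$-function of a lift has zeros off the critical line. The last
paragraph shows that it does not matter which of its zeros are counted. Note also that the
polar term requires the exponent $2$ in Lemma \ref{lifts}. A bound $o(1)$ for the weight of
the lifts would not suffice.
\end{remark}

\subsection{Proof of Theorem \ref{std}}
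Here $v<\frac5{18}$ and $R\asymp k^4$. Formula \eqref{explicit} holds with $\tau_\nu(p)$ in
place of $c_\nu(p)$, and with no polar term. Now
$\re\frac{L_\infty'}{L_\infty}(\frac12+it)=2\log k+O(\log(2+|t|))$, so the gamma factor again
contributes $\hat\Phi(0)+O(1/\log k)$.

By Lemma \ref{comb2}, $\bE[\tau_\nu(p)]$ is a bounded combination of values
$\Delta_k(p^i,p^j)$ with $p^{(i+j)/2}\le p^\nu\le R^v\ll k^{4v}$. We replace each of these
by $\delta_{i=j}$. If $v<\frac14$, the total error is negligible by Lemma \ref{orth}. In
general, by Lemma \ref{long}, it is
\[
\ll k^\epsilon\sum_{n\le R^v}n^{-1/2}\big(nk^{-11/6}+n^4k^{-5}\big)
\ll k^\epsilon\big(k^{6v-11/6}+k^{18v-5}\big),
\]
which is a negative power of $k$ for small $\epsilon$. It remains to insert the diagonals
from Lemma \ref{comb2}. The terms with $\nu=1$ or $\nu\ge3$ contribute $O(1/\log k)$. By
\eqref{mertens}, those with $\nu=2$ contribute $-\frac12\Phi(0)+O(1/\log k)$. \qed

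\section{Application to Non-vanishing of Central Values}\label{s5}

We deduce Corollary \ref{cor} by the positivity argument of \cite{ILS,Zh}. Given
$\epsilon>0$, choose a real, even, smooth function $\psi$ with compact support in
$(-\frac12,\frac12)$ such that $\int\psi=1$ and $\int\psi^2<1+\epsilon$. Then
$\Phi=\hat\psi^{\,2}$ is admissible in Theorem \ref{spin}. It is non-negative on $\bR$, and it
satisfies $\Phi(0)=1$ and $\hat\Phi(0)<1+\epsilon$.

Under GRH, $D_{k^2}(F;\Phi;\spin)\ge0$ for every non-lift $F$. If $L(\frac12,F;\spin)=0$, the
functional equation forces a zero of even order, so $D_{k^2}(F;\Phi;\spin)\ge2$. By Theorem
\ref{spin} with the lifts omitted, the non-lifts with vanishing central value have total
weight at most $\frac14+\frac\epsilon2+o(1)$. By Lemmas \ref{orth} and \ref{lifts}, the
non-lifts have total weight $1+o(1)$. Letting $\epsilon\to0$ proves the corollary. \qed

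\begin{thebibliography}{KST2}

\bibitem[An]{An} A. N. Andrianov, \emph{Euler products corresponding to Siegel modular forms
of genus 2}, Russian Math. Surveys \textbf{29} (1974), 45--116.

\bibitem[Bl]{Bl} V. Blomer, \emph{Spectral summation formula for $\mathrm{GSp}(4)$ and moments
of spinor $L$-functions}, J. Eur. Math. Soc. \textbf{21} (2019), 1751--1774;
arXiv:1602.00780.

\bibitem[BD]{BD} V. Blomer and S. Das, \emph{Moments and joint nonvanishing of symplectic
$L$-functions}, arXiv:2604.21195.

\bibitem[B\"o]{Bo} S. B\"ocherer, \emph{\"Uber die Funktionalgleichung automorpher
$L$-Funktionen zur Siegelschen Modulgruppe}, J. Reine Angew. Math. \textbf{362} (1985),
146--168.

\bibitem[Da]{Da} S. Das, \emph{$L^\infty$-sizes of the spaces Siegel cusp forms of degree $n$
via Poincar\'e series}, arXiv:2406.19335.

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43}
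(1974), 273--307.

\bibitem[Di]{Di} M. J. Dickson, \emph{Local spectral equidistribution for degree 2 Siegel
modular forms in level and weight aspects}, arXiv:1312.5584.

\bibitem[EZ]{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math.
\textbf{55}, Birkh\"auser, 1985.

\bibitem[Ev]{Ev} S. A. Evdokimov, \emph{A characterization of the Maass space of Siegel cusp
forms of degree 2}, Mat. Sb. \textbf{112(154)} (1980), 133--142.

\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of
$L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[KS]{KS} N. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull.
Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[Ki]{Ki} Y. Kitaoka, \emph{Fourier coefficients of Siegel cusp forms of degree two},
Nagoya Math. J. \textbf{93} (1984), 149--171.

\bibitem[Kl]{Kl} H. Klingen, \emph{Introductory lectures on Siegel modular forms}, Cambridge
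Univ. Press, 1990.

\bibitem[KST1]{KST1} E. Kowalski, A. Saha and J. Tsimerman, \emph{A note on Fourier
coefficients of Poincar\'e series}, Mathematika \textbf{57} (2011), 31--40.

\bibitem[KST2]{KST2} E. Kowalski, A. Saha and J. Tsimerman, \emph{Local spectral
equidistribution for Siegel modular forms and applications}, Compos. Math. \textbf{148}
(2012), 335--384.

\bibitem[Mi]{Mi} S. Mizumoto, \emph{Poles and residues of standard $L$-functions attached to
Siegel modular forms}, Math. Ann. \textbf{289} (1991), 589--612; correction, 2020.

\bibitem[Mo]{Mo} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function},
Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem[Od]{Od} T. Oda, \emph{On the poles of Andrianov $L$-functions}, Math. Ann.
\textbf{256} (1981), 323--340.

\bibitem[Sa]{Sa} P. Sarnak, \emph{Statistical properties of eigenvalues of the Hecke
operators}, in Analytic number theory and Diophantine problems, Birkh\"auser, 1987.

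\bibitem[Zh]{Zh} S. Zhao, \emph{Weighted low-lying zeros of $L$-functions attached to Siegel
modular forms}, Pacific J. Math. \textbf{335} (2025), 183--210. Statement numbers refer to
arXiv:2403.19687.

\end{thebibliography}
\end{document}
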